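\documentclass[preprint,amsmath,amssymb]{revtex4}

\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vF}{v_{\rm F}}

\begin{document}

\title{Zero and First Sound in a Normal Fermi Gas with the Full Collision Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relation between zero sound and first sound in a degenerate Fermi gas is studied analytically,
keeping the full collision integral of the linearized Boltzmann equation.
In the low temperature limit, we prove that this relation depends on the Landau parameter $F$.
For $F>2$, a single eigenmode joins the two sounds, and its complex frequency obeys bounds that do not depend on the collision integral.
For $0<F\le 1/8$, the two sounds are separated by a range of wavenumbers in which there is no eigenmode at all.
In the weak coupling limit, we obtain the dispersion relation of zero sound in closed form, to all orders in the collision rate.
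The mode leaves the continuum at the sharp threshold $(c_0-\vF)q\tau_0\simeq0.125$, with the damping rate $[1+(\ln3)^2/\pi^2]/\tau_0$,
where $c_0$ is the collisionless sound velocity and $\tau_0$ is the lifetime at the Fermi level.
We extend the dispersion relation to finite temperatures, where it describes Landau damping and collisional damping together.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A density wave in a normal Fermi system can be sustained in two ways.
When its frequency $\omega$ is small compared with the collision rate $1/\tau$, collisions maintain local equilibrium, and the wave is first sound.
When $\omega\tau\gg1$, the mean field supplies the restoring force, and the wave is zero sound.
This paper asks whether the two are the same eigenmode of the Boltzmann equation, and how zero sound comes into being when they are not.

Zero sound was predicted by Landau~\cite{Landau}.
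Khalatnikov and Abrikosov interpolated between the two regimes with a single relaxation time~\cite{KA},
and the crossover was observed in liquid $^3$He~\cite{Abel}.
The low temperature collision integral was later inverted exactly to obtain transport coefficients~\cite{BS68,JSW}.
Sound propagation was reconsidered with several relaxation times~\cite{BS70} and in terms of viscoelasticity~\cite{BP}.

Ultracold atoms raise the same question at weak coupling, where first sound is slower than the Fermi velocity $\vF$ and zero sound is barely faster.
Watabe, Osawa, and Nikuni solved truncated moment equations numerically in the relaxation time approximation~\cite{WON}.
They found a smooth crossover at strong coupling.
At weaker coupling they lost the zero sound eigenvalue among the particle-hole excitations, found no continuous link to first sound, and left the fate of the mode as an open problem.
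The dynamic structure factor was examined in Ref.~\cite{WN}, and the emergence of sound was observed in a uniform gas in Ref.~\cite{Huang}.

Recent work has removed the relaxation time approximation.
The hydrodynamic regime was solved in Refs.~\cite{Repplinger,Kurkjian}.
The study closest to ours is that of Taillat and Kurkjian~\cite{TK}.
They calculated the velocity $c_0$ of zero sound and its leading collisional damping,
and computed low temperature response functions numerically through the crossover.
They also distinguished a shallow and a deep collisionless regime, according to whether $\omega\tau(c_0-\vF)/\vF$ is small or large.
The resonance is diluted in the continuum in the former and detached from it in the latter.

These calculations do not decide whether an eigenmode survives between the two limits.
Belitz and Kirkpatrick have argued on physical grounds that the two sounds are unrelated~\cite{BK}.
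In relaxation models without a mean field, hydrodynamic modes are known to end at a critical wavenumber~\cite{Romatschke,KK}.
Those models are solvable because the gain term has finite rank and the loss rate is constant.
The true collision integral has neither property.

We treat the true collision integral without truncation, and obtain four results.
Here $F$ is the dimensionless strength of the mean field.
(a) For $F>2$, one eigenmode joins first sound to zero sound. Its velocity and damping rate obey bounds that depend on $F$ alone.
(b) For $0<F\le1/8$, there is an explicit range of wavenumbers without any eigenmode, so that the two sounds are disconnected.
(c) For small $F$, zero sound appears at a sharp threshold. Above it, the complex frequency follows from an equation for the digamma function, with an exponentially small error.
These three results concern the low temperature limit.
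(d) At finite temperatures, the weak coupling dispersion relation again has a closed form. It gives an upper bound on the temperature at which zero sound is separated from the continuum.

Section~\ref{model} sets up the eigenvalue problem.
Section~\ref{first} follows the first sound mode and proves (a).
Section~\ref{zero} derives an approximation to the response function that is uniform in the complex frequency plane.
Section~\ref{results} uses it to prove (b)--(d).
Sections~\ref{discussion} and~\ref{summary} contain the discussion and the conclusion.
The collision kernel, an angular inequality, two special functions, and the finite temperature estimates are treated in Appendices~\ref{kernel}--\ref{finiteT}.

\section{Linearized Boltzmann Equation}\label{model}

We use the Boltzmann equation of Ref.~\cite{WON}.
It describes a balanced two-component gas with the interaction strength $g=4\pi\hbar^2a/m>0$ and the mean field $gn_{-\sigma}$.
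Let both components deviate from the Fermi distribution $f$ by
$(\partial f/\partial\varepsilon)\,\nu({\bf p})\,e^{i({\bf q}\cdot{\bf r}-\omega t)}$, where $\varepsilon=p^2/2m$.
Then
\begin{align}
&\left(\omega-\frac{{\bf p}_1\cdot{\bf q}}{m}\right)\nu_1
+\frac{{\bf p}_1\cdot{\bf q}}{m}\,g\int\frac{d{\bf p}}{(2\pi\hbar)^3}\frac{\partial f}{\partial\varepsilon}\nu
\nonumber\\
&\quad=-i\frac{2\pi g^2}{\hbar}\int\frac{d{\bf p}_2\,d{\bf p}_3}{(2\pi\hbar)^6}\,
\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,
\frac{f_2\bar f_3\bar f_4}{\bar f_1}\,(\nu_1+\nu_2-\nu_3-\nu_4),
\label{Boltzmann}
\end{align}
where $\bar f=1-f$ and ${\bf p}_4={\bf p}_1+{\bf p}_2-{\bf p}_3$.
We consider longitudinal waves, for which $\nu$ is symmetric about ${\bf q}$.

We write the chemical potential, less the mean-field shift, as $k_{\rm B}T_{\rm F}=m\vF^2/2$, and define
\begin{align}
s=\frac{\omega}{q\vF},\quad
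F=\frac{gm^2\vF}{2\pi^2\hbar^3},\quad
K=q\vF\tau_0,\quad
\eta=\frac{\pi T}{2T_{\rm F}},\quad
\frac{1}{\tau_0}=\frac{2\pi ma^2(k_{\rm B}T)^2}{\hbar^3}.
\end{align}
At $T=0$, $F$ is $3/4$ of the coupling constant $\alpha$ of Ref.~\cite{WON}.
The crossover is controlled by $K\propto q/T^2$.

From now on momenta are measured in units of $m\vF$.
We use the variables $x=(\varepsilon-k_{\rm B}T_{\rm F})/(\pi k_{\rm B}T)$ and $u=\cos\theta$, where $\theta$ is the angle between ${\bf p}$ and ${\bf q}$.
Thus $p=(1+2\eta x)^{1/2}$.
The thermal average is
\begin{align}
\langle\cdots\rangle=\int_{-\infty}^{\infty}dx\,w(x)(\cdots),\qquad
w(x)=\frac{\pi}{4}\sech^2\frac{\pi x}{2},
\end{align}
which gives $\langle x^2\rangle=1/3$ and $\langle x^4\rangle=7/15$.
Set $\varphi=(pw)^{1/2}\nu$ and $e_0=(pw)^{1/2}$, and let $(\cdot,\cdot)$ be the scalar product with the measure $dx\,du/2$.
Equation~(\ref{Boltzmann}) becomes
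\begin{align}
\left(s-pu+\frac{i}{K}M\right)\varphi=F\,pu\,e_0\,(e_0,\varphi),\qquad M=\gamma(x)-V.
\label{eigen}
\end{align}
The loss rate $\gamma$ and the integral operator $V$ are derived in Appendix~\ref{kernel}.

Except in Sec.~\ref{resultsT}, we take the low temperature limit, in which $\eta\to0$ at fixed $F$ and $K$.
Then $p=1$ and $\gamma=1+x^2$.
As in Refs.~\cite{BS68,JSW}, a Fourier transformation from $x$ to $y$ turns $M$ into a differential operator:
\begin{align}
M=1-\partial_y^2-V,\qquad V=2A\sech^2y,\qquad e_0=\frac{\sech y}{\sqrt2}.
\label{M}
\end{align}
Functions even and odd in $x$ decouple.
The density belongs to the even ones, to which we restrict ourselves.
On them, $A$ acts on the Legendre polynomials as
\begin{align}
AP_l(u)=\alpha_lP_l(u),\qquad \alpha_l=\frac{2-(-1)^l}{2l+1}.
\label{A}
\end{align}
This is the exact low temperature kernel, also used in Ref.~\cite{Repplinger}.

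Without $V$ and the mean field, the spectrum consists of the values $s=u-i(1+x^2)/K$.
They fill the half strip
\begin{align}
{\cal S}=\{s:\ |\re s|\le1,\ \im s\le-1/K\},
\end{align}
which is the particle-hole continuum in the presence of collisions.
The mean field has rank one, and $V(1-\partial_y^2)^{-1}$ is compact because $\alpha_l\to0$.
The spectrum outside ${\cal S}$ therefore consists of isolated eigenvalues, which we call normal modes.
Complex conjugation combined with $u\to-u$ shows that eigenvalues come in pairs $s$ and $-s^*$.
We take $\re s\ge0$.

For $K=\infty$, the eigenvalue condition is $F\ell(s)=1$, where
\begin{align}
\ell(z)=\int_{-1}^{1}\frac{du}{2}\frac{u}{z-u}=\frac z2\ln\frac{z+1}{z-1}-1
\end{align}
is the Lindhard function.
Its root $s_0=c_0/\vF>1$ is the velocity of zero sound.
The velocity of first sound is $s_1=[(1+F)/3]^{1/2}$.

\section{First Sound}\label{first}

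Let $e_l=\sqrt{2l+1}\,P_l(u)e_0$.
Conservation of number and momentum means $Me_0=Me_1=0$.
Let $Q$ be the projector orthogonal to $e_0$ and $e_1$, and write $\varphi=a_0e_0+a_1e_1+Q\varphi$.
Since $ue_0=e_1/\sqrt3$ and $ue_1=e_0/\sqrt3+2e_2/\sqrt{15}$, Eq.~(\ref{eigen}) splits into
\begin{align}
sa_0=\frac{a_1}{\sqrt3},\qquad
sa_1=\frac{1+F}{\sqrt3}a_0+\frac{2}{\sqrt{15}}(e_2,\varphi),\qquad
BQ\varphi=\frac{2a_1}{\sqrt{15}}e_2,
\end{align}
where $B=s-QuQ+iM/K$ acts on the range of $Q$.
Wherever $B$ is invertible, the exact dispersion relation is
\begin{align}
s-\frac{s_1^2}{s}=\Sigma(s),\qquad \Sigma(s)=\frac{4}{15}(e_2,B^{-1}e_2).
\label{dispersion}
\end{align}

We first confirm that first sound exists at any coupling.
For $l=0$ and $1$, $M$ equals $M_0=1-\partial_y^2-2\sech^2y$, a P\"oschl--Teller operator whose spectrum is a simple eigenvalue $0$ and the half line $[1,\infty)$.
For $l\ge2$, it equals $(1-\alpha_l)(1-\partial_y^2)+\alpha_lM_0$, with $0<\alpha_l\le3/7$.
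Hence $M\ge4/7$ on the range of $Q$, and $\Sigma=O(K)$ for $|s-s_1|\le s_1/2$.
By Rouch\'e's theorem, this disk contains exactly one normal mode for small $K$, at $s=s_1+O(K)$.

We next follow this mode to all $K$ when $F>2$, that is, when $s_1>1$.
We use only that $M$ is self-adjoint and nonnegative, with null space spanned by $e_0$ and $e_1$.

Let $s'=\re s>1$.
The Hermitian part of $B$ is $H=s'-QuQ\ge s'-1$, so $\|B^{-1}\|\le1/(s'-1)$ for all $K$.
For $\phi=B^{-1}e_2$, we have $\re(e_2,\phi)=(\phi,H\phi)>0$.
The Schwarz inequality gives $|(e_2,\phi)|^2\le(e_2,H^{-1}e_2)(\phi,H\phi)$.
Therefore
\begin{align}
\re\frac{1}{\Sigma(s)}\ge\frac{1}{\rho(s')},\qquad
\rho(s')\equiv\frac{4}{15}(e_2,H^{-1}e_2)=s'-\frac{1+1/\ell(s')}{3s'}.
\label{disk}
\end{align}
The last equality holds because $\rho$ is the collisionless $\Sigma$, and $s'$ solves the collisionless problem with the coupling $1/\ell(s')$.
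By its definition $\rho$ is decreasing, and it tends to $2/3$ as $s'\to1$.

Replace $\Sigma$ by $t\Sigma$ in Eq.~(\ref{dispersion}), with $0<t\le1$, and take the reciprocal of both sides.
Every root with $s'>1$ satisfies
\begin{align}
\re\frac{1}{s-s_1}+\re\frac{1}{s+s_1}\ge\frac{2}{\rho(s')}\ge3.
\label{rootbound}
\end{align}
The second term is at most $1/(s'+s_1)<1/2$.
The root thus lies in the disk with diameter $[s_1,s_1+2/5]$, which is a compact subset of the half plane $\re s>1$.
The number of roots in this half plane is then independent of $t$, and at $t=0$ it is one.
Hence Eq.~(\ref{dispersion}) has exactly one root $s(K)$ there.
It is simple, and so it is analytic in $K$.

The limits follow from the uniform bound on $B^{-1}$.
For $\phi=Q\phi$ in the domain of $M$, we have
\begin{align}
B^{-1}M\phi=-iK[\phi-B^{-1}(s-QuQ)\phi].
\end{align}
As $K\to0$, this vanishes.
The vectors $M\phi$ are dense in the range of $Q$, so $\Sigma\to0$ and $s(K)\to s_1$.
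As $K\to\infty$, the same identity gives $B^{-1}(s-QuQ)\phi\to\phi$.
Thus $\Sigma$ tends to its collisionless value and $s(K)\to s_0$.

It remains to locate the root.
Equation~(\ref{rootbound}) gives $s'>s_1$.
Since $\re(s\mp s_1)^{-1}\le(s'\mp s_1)^{-1}$, it also gives $s'-s_1^2/s'\le\rho(s')$, which means $s'\le s_0$.
Using $s'>s_1$ in it once more, we find $\re(s-s_1)^{-1}\ge1/\Delta$, where
\begin{align}
\frac1\Delta=\frac{2}{\rho(s_1)}-\frac{1}{2s_1}.
\end{align}
Finally, $\im s>0$ is impossible, since the two sides of Eq.~(\ref{dispersion}) would have imaginary parts of opposite sign.
We have proved the following.

\medskip\noindent{\bf Result (a).}
{\it For $F>2$ and every $K>0$, there is exactly one normal mode with $\re s>1$.
It is analytic in $K$ and runs from $s_1$ to $s_0$.
Throughout the crossover, $\im s\le0$ and}
\begin{align}
s_1<\re s\le s_0,\qquad (\im s)^2\le(\re s-s_1)(s_1+\Delta-\re s).
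\label{semicircle}
\end{align}

In particular, the damping rate $\Gamma=-\im\omega$ never exceeds $q\vF\Delta/2$.
For large $F$, both $\Delta$ and $s_0-s_1$ behave as $2/(15s_1)$.
The relaxation model $M=Q$ then gives $s-s_1\simeq(2/15)/(s_1+i/K)$, which traces the semicircle in Eq.~(\ref{semicircle}).
The bound is thus asymptotically optimal among conserving collision operators.

\section{Zero Sound}\label{zero}

At weak coupling, zero sound lies close to the corner of ${\cal S}$, where an expansion in $1/K$ fails.
We therefore keep the streaming and loss terms exactly, and show that $V$ has a small effect at large $K$, uniformly in $s$.
The tool is the Birman--Schwinger factorization, used as for non-Hermitian Schr\"odinger operators in Ref.~\cite{AAD}.

For any complex $s$, define
\begin{align}
\lambda_u=[1-iK(s-u)]^{1/2},\quad \re\lambda_u\ge0,\qquad \lambda\equiv\lambda_{u=1}.
\end{align}
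With $n=(e_0,\varphi)$, Eq.~(\ref{eigen}) reads $(\lambda_u^2-\partial_y^2)\varphi=V\varphi-iKFn\,ue_0$.
For every $u\ne\re s$, we have $\re\lambda_u>0$.
The operator on the left then has an inverse $R$ with the kernel $e^{-\lambda_u|y-y'|}/(2\lambda_u)$.
Any square-integrable solution thus satisfies, for almost every $u$,
\begin{align}
\varphi=RV\varphi-iKFn\,Rue_0 .
\label{integral}
\end{align}
This holds even for $s\in{\cal S}$.

We factorize $V=\beta W\beta$, with
\begin{align}
\beta=|\lambda_u|^{1/2}\sech y,\qquad W=2|\lambda_u|^{-1/2}A|\lambda_u|^{-1/2}.
\end{align}
At fixed $u$, the kernel of $\beta R\beta$ is bounded by $\frac12\sech y\sech y'$, whose Hilbert--Schmidt norm is one.
Since $|\lambda_u|^2\ge K|u-\re s|$, Appendix~\ref{angular} bounds $W$.
We obtain
\begin{align}
\|\beta R\beta\|\le1,\qquad \|W\|\le\epsilon_K\equiv\frac{38}{\sqrt K}.
\label{norms}
\end{align}

Assume $\epsilon_K<1$.
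Multiplying Eq.~(\ref{integral}) by $\beta$, we find $\beta\varphi=-iKFn(1-\beta R\beta W)^{-1}\beta Rue_0$.
A nonzero solution therefore has $n\ne0$.
Projecting Eq.~(\ref{integral}) on $e_0$ gives
\begin{align}
\frac1F&=\chi_0(s)+\chi_1(s),
\label{chi}\\
\chi_0&=-iK(e_0,Rue_0)=\langle\ell(z_x)\rangle,\qquad z_x=s+\frac{i(1+x^2)}{K},
\label{chi0}\\
\chi_1&=-iK\left(\beta R^\dagger e_0,\ W(1-\beta R\beta W)^{-1}\beta Rue_0\right).
\end{align}
Outside ${\cal S}$, $R$ is bounded and the steps can be reversed.
There $\chi_0$ and $\chi_1$ are analytic in $s$, and every root of Eq.~(\ref{chi}) is a normal mode.

To bound $\chi_1$, we need $\|\beta Re_0\|=\|\beta R^\dagger e_0\|$.
The kernel of $R$ gives $|R\sech|\le\pi/(2|\lambda_u|)$.
We also have $\lambda_u^2R\sech=\sech+R\sech''$ and $\int dy\,|\sech''y|=2$, so that
$|R\sech|\le(\sech y+|\lambda_u|^{-1})/|\lambda_u|^2$.
Hence $\int dy\,|\beta Re_0|^2\le J(|\lambda_u|)$, with the decreasing function
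\begin{align}
J(t)=\min\left\{\frac{\pi^2}{4t},\ \frac{2}{3t^3}+\frac{\pi}{2t^4}+\frac{1}{t^5}\right\}.
\end{align}
We use $|\lambda_u|^2\ge K|u-\re s|$ again and extend the $u$ integral to the real line.
Taking the first entry of $J$ for $t<1$ and the second for $t>1$, we get
\begin{align}
K\|\beta Re_0\|^2\le2\int_0^\infty dt\,tJ(t)\le\frac{\pi^2}{2}+\frac\pi2+2<8.51 .
\end{align}
For all complex $s$, therefore,
\begin{align}
|\chi_1(s)|\le\frac{\epsilon_K}{1-\epsilon_K}K\|\beta Re_0\|^2\le\frac{8.51\,\epsilon_K}{1-\epsilon_K}.
\label{chi1}
\end{align}

We turn to $\chi_0$. Note that $z_x-1=i(\lambda^2+x^2)/K$.
Appendix~\ref{special} shows that, for $\re z\ge0$,
\begin{align}
\ell(z)=\frac12\ln\frac{2}{z-1}-1+r(z),\quad |r(z)|\le2.6\,|z-1|^{1/2},\quad
\re\ell(z)\le\frac12\ln\left(1+\frac{2}{|z-1|}\right).
\label{ell}
\end{align}
It also shows that, for $\re\lambda\ge0$,
\begin{align}
\Phi(\lambda)\equiv\langle\ln(\lambda\pm ix)\rangle=\psi\left(\frac{1+\lambda}{2}\right)+\ln2,\qquad
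|\Phi(\lambda)-\ln(1+\lambda)|<1.271,
\label{Phi}
\end{align}
where $\psi$ is the digamma function.
Averaging Eq.~(\ref{ell}) and using Jensen's inequality, we obtain
\begin{align}
\chi_0=\frac12\ln(2K)-1-\frac{i\pi}{4}-\Phi(\lambda)+\langle r(z_x)\rangle,\qquad
|\langle r(z_x)\rangle|\le2.6\left(\frac{|\lambda|^2+1/3}{K}\right)^{1/2}.
\label{corner}
\end{align}
This holds outside ${\cal S}$.
Its real part involves no choice of branch, and holds inside ${\cal S}$ as well.
In the same way, the last inequality in Eq.~(\ref{ell}) gives
$\re\chi_0\le\frac12\ln(2K+|\lambda|^2+1/3)-\re\Phi(\lambda)$.
Since $|1+\lambda|^2\ge1+|\lambda|^2$,
\begin{align}
\re\chi_0\le\frac12\ln\left(1+\frac{2K}{1+|\lambda|^2}\right)+1.271 .
\label{global}
\end{align}

\section{Results: Sound Mode at Weak Coupling}\label{results}

\subsection{Gap between First Sound and Zero Sound}

Let $K\ge K_1\equiv2.5\times10^5$.
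Then $\epsilon_K\le0.076$, and Eq.~(\ref{chi1}) gives $|\chi_1|\le0.70$.
If $|\lambda|^2\ge7$, Eq.~(\ref{global}) gives $\re\chi_0<\frac12\ln K+0.58$.
If $|\lambda|^2<7$, Eq.~(\ref{corner}) and $\re\Phi>-1.271$ give $\re\chi_0<\frac12\ln K+0.64$.
In both cases,
\begin{align}
\re(\chi_0+\chi_1)<\frac12\ln K+1.34<\frac12\ln(15K).
\end{align}
Comparison with Eq.~(\ref{chi}) proves the following.

\medskip\noindent{\bf Result (b).}
{\it The low temperature Boltzmann equation has no eigenvalue, either isolated or embedded in the continuum, when}
\begin{align}
K_1\le K\le\frac{e^{2/F}}{15}.
\label{gap}
\end{align}
{\it This interval is nonempty for $0<F\le1/8$.
For these couplings, no continuous family of eigenvalues joins first sound at $K\to0$ to zero sound at $K\to\infty$.}

\subsection{Threshold and Dispersion Relation of Zero Sound}

We now find where the gap ends, and what lies beyond it. Define
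\begin{align}
\delta=s_0-1\simeq2e^{-2-2/F},\qquad X=K\delta=(c_0-\vF)q\tau_0 .
\end{align}
Up to normalization, $X$ is the parameter that separates the two collisionless regimes of Ref.~\cite{TK}.
In this subsection $F$ is small, $K\ge K_1$, and $C$ stands for positive constants independent of $F$, $K$, and $s$.

Inserting $1/F=\ell(s_0)$ and Eq.~(\ref{corner}) into Eq.~(\ref{chi}), we obtain the exact condition for a normal mode:
\begin{align}
2\Phi(\lambda)=\ln X-\frac{i\pi}{2}+E,\qquad
E=2\left[\langle r(z_x)\rangle-r(s_0)+\chi_1\right].
\label{exact}
\end{align}
Without $E$, it reads
\begin{align}
2\psi\left(\frac{1+\lambda_*}{2}\right)=\ln\frac X4-\frac{i\pi}{2},\qquad \re\lambda_*>0 .
\label{digamma}
\end{align}

By Appendix~\ref{special}, $2\Phi$ maps the right half plane one-to-one onto a region ${\cal R}$.
This region is the part of the strip $|\im\,2\Phi|<\pi$ to the right of the smooth curve $2\Phi(it)$, $t$ real.
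The imaginary part along the curve is $\pi\tanh(\pi t/2)$, which equals $-\pi/2$ only at $t=-(\ln3)/\pi$.
Equation~(\ref{digamma}) therefore has one root if $X>X_c$ and none otherwise, where
\begin{align}
X_c=4\exp\left[2\re\psi\left(\frac12+\frac{i\ln3}{2\pi}\right)\right]\simeq0.125 .
\label{Xc}
\end{align}
The asymptotic series of $\psi$ gives, for large $X$,
\begin{align}
\lambda_*^2=-iX-\frac13+\frac{8i}{45X}+O(X^{-2}).
\label{largeX}
\end{align}

We control $E$ in three steps.

The first step localizes all normal modes.
Since $r(s_0)>0$, we have $1/F\ge\frac12\ln(2/\delta)-1$.
For $\delta\le e^{-6}$, Eqs.~(\ref{chi}) and (\ref{global}) then force
\begin{align}
1+|\lambda|^2\le2e^6X .
\label{local}
\end{align}
This implies $1/K\le C\delta$ and $|\lambda|^2/K\le C\delta$.
By Eqs.~(\ref{chi1}), (\ref{ell}), and (\ref{corner}), there is a constant $C_1$ such that $|E|\le C_1\sqrt\delta$ wherever Eq.~(\ref{local}) holds.

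The second step counts them.
For a normal mode, the right hand side of Eq.~(\ref{exact}) lies in ${\cal R}$.
The boundary of ${\cal R}$ is a smooth graph over the imaginary part, so this requires $X>X_c(1-C\sqrt\delta)$.
Conversely, let $X\ge X_c(1+C\sqrt\delta)$ with $C$ large enough.
Then the closed disk of radius $2C_1\sqrt\delta$ around $\ln X-i\pi/2$ lies in ${\cal R}$.
On its preimage, $\im\lambda<0$, and so $\re s>1$ and $E$ is analytic.
By Eq.~(\ref{Phi}), we also have $e^{-3}X\le|1+\lambda|^2\le e^{3}X$ there, so Eq.~(\ref{local}) holds.
Rouch\'e's theorem in the variable $2\Phi$ gives exactly one root in the disk.
The first step excludes all others.

The third step makes the error in the frequency uniform in $X$.
On the disk, $|d\lambda^2/d\Phi|\le C|1+\lambda|^2\le CX$ by Appendix~\ref{special}.
Hence $|\lambda^2-\lambda_*^2|\le CX|E|$.
For $\re s>1$, we have $|\lambda_u|^2\ge\max\{|\lambda|^2,K(1-u)\}$, and so
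\begin{align}
K\|\beta Re_0\|^2\le\frac12|\lambda|^2J(|\lambda|)+\int_{|\lambda|}^\infty dt\,tJ(t)\le\frac{C}{|1+\lambda|}.
\end{align}
Equation~(\ref{chi1}) then gives $X|\chi_1|\le C(X/K)^{1/2}=C\sqrt\delta$.
Next, on the segment $z=(1-t)s_0+tz_x$ we have $|z-1|\ge(1-t)\delta$.
Integrating the derivative $r'$ of Eq.~(\ref{rprime}) along it, we find $|r(z_x)-r(s_0)|\le C|z_x-s_0|\ln(1/\delta)$.
Here $K(z_x-s_0)=i(\lambda^2+iX+x^2)$, and $\lambda_*^2+iX$ is bounded by Eq.~(\ref{largeX}).
Altogether,
\begin{align}
|\lambda^2-\lambda_*^2|\le C\sqrt\delta+C\delta\ln(1/\delta)\left(1+|\lambda^2-\lambda_*^2|\right),
\end{align}
which gives $|\lambda^2-\lambda_*^2|\le C\sqrt\delta$.
Since $K(s-1)=i(\lambda^2-1)$, we have proved the following.

\medskip\noindent{\bf Result (c).}
{\it Let $F>0$ be sufficiently small and $K\ge K_1$.
There is no normal mode for $X\le X_c(1-Ce^{-1/F})$.
For $X\ge X_c(1+Ce^{-1/F})$ there is exactly one pair $\omega$, $-\omega^*$, and}
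\begin{align}
\omega=q\vF+\frac{i}{\tau_0}\left[\lambda_*^2(X)-1+O(e^{-1/F})\right]
\label{frequency}
\end{align}
{\it uniformly in $X$, where $\lambda_*$ is the root of Eq.~(\ref{digamma}).}

\medskip
Zero sound thus appears at $K\simeq0.46\,e^{2/F}$.
At the threshold, $\lambda_*=-i(\ln3)/\pi$, and the mode emerges from the side of ${\cal S}$ with
\begin{align}
\re\omega=q\vF,\qquad \Gamma\tau_0=1+\frac{(\ln3)^2}{\pi^2}\simeq1.122 .
\end{align}
This is the decay rate of a particle with energy $k_{\rm B}T\ln3$ above the Fermi level, which is the median of $1+x^2$ under the weight $w$.
Far above the threshold, Eq.~(\ref{largeX}) gives
\begin{align}
\omega=c_0q-\frac{1}{\tau_0}\left[\frac{4i}{3}+\frac{8}{45X}+O(X^{-2})+O(e^{-1/F})\right].
\end{align}
The damping rate now approaches the mean of $1+x^2$.
This limit depends on the coupling only through $\tau_0$, as found in Ref.~\cite{TK}.

\subsection{Finite Temperatures}\label{resultsT}

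At finite temperatures, the thermal spread of velocities causes Landau damping.
It matters as soon as $\eta$ is comparable to $\delta$.
We therefore return to the full equation (\ref{Boltzmann}), and let $F\to0$ at fixed
\begin{align}
X=K\delta,\qquad b=K\eta>0 .
\end{align}
Here $\delta$ keeps its $T=0$ definition, so that $T/T_{\rm F}=2b\delta/(\pi X)$.
In this limit $\hbar q\vF/(k_{\rm B}T)=\pi^2bF^2/2\to0$, as a semiclassical description requires.

Write $s=1+\zeta/K$.
In the $\zeta$ plane, the continuum tends to
\begin{align}
{\cal S}_b=\{bx-t-i(1+x^2):\ x\ \text{real},\ t\ge0\}.
\end{align}
Let $Z$ be a compact set disjoint from ${\cal S}_b$.
Appendix~\ref{finiteT} shows that the eigenvalues in $Z$ are the zeros of an analytic function that converges uniformly near $Z$ to
\begin{align}
\left\langle\ln\left[\zeta-bx+i(1+x^2)\right]\right\rangle-\ln X .
\label{limit}
\end{align}

The argument of the logarithm factorizes as
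\begin{align}
i(\sigma+ix)(\sigma+b-ix),\qquad \sigma=-\frac b2+\left(\frac{b^2}{4}+1-i\zeta\right)^{1/2}.
\end{align}
Outside ${\cal S}_b$, $\sigma$ is analytic in $\zeta$, and the product has no real zero $x$.
Hence $\re\sigma$ does not vanish there, and it is positive because it is so at $\zeta=0$.
The zeros of the function (\ref{limit}) are thus given by $\Phi(\sigma)+\Phi(\sigma+b)=\ln X-i\pi/2$, that is,
\begin{align}
\psi\left(\frac{1+\sigma}{2}\right)+\psi\left(\frac{1+\sigma+b}{2}\right)=\ln\frac X4-\frac{i\pi}{2},\qquad
\zeta_*=i\left[\sigma(\sigma+b)-1\right].
\label{twodigamma}
\end{align}
Conversely, any root with $\re\sigma>0$ has $\im\sigma<0$.
Then $\re\zeta_*>b|\im\sigma|$ and $-\im\zeta_*<1+(\im\sigma)^2$, so $\zeta_*$ lies outside ${\cal S}_b$.

By Appendix~\ref{special}, such a root exists exactly when $X>X_c(b)$, and it is then unique and simple.
The threshold is
\begin{align}
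X_c(b)=\exp\re\left[\Phi(ix_c)+\Phi(b+ix_c)\right],\qquad
\frac\pi2\tanh\frac{\pi x_c}{2}+\im\Phi(b+ix_c)=\frac\pi2 ,
\label{Xcb}
\end{align}
where the second equation determines $x_c>0$.
Hurwitz's theorem now gives the following.

\medskip\noindent{\bf Result (d).}
{\it Let $F\to0$ in Eq.~(\ref{Boltzmann}) at fixed $X$ and $b$, and let $Z$ be a compact set disjoint from ${\cal S}_b$.
If $X\le X_c(b)$, there is eventually no eigenvalue with $(\omega-q\vF)\tau_0\in Z$.
If $X>X_c(b)$ and $\zeta_*$ is interior to $Z$, there is eventually exactly one, and $(\omega-q\vF)\tau_0\to\zeta_*$.}

\medskip
For $b\to0$, Eq.~(\ref{twodigamma}) reduces to Eq.~(\ref{digamma}).
For $b>0$, it limits the temperature.
Since $\im\Phi(b+ix_c)\le\im\Phi(ix_c)$, Eq.~(\ref{Xcb}) gives $x_c\ge(\ln3)/\pi$, and hence $\re\Phi(ix_c)\ge\frac12\ln X_c$.
The definition of $\Phi$ gives $\re\Phi(b+ix_c)>\ln b$.
Therefore $X_c(b)>b\sqrt{X_c}$.
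In the limit considered, zero sound stays separated from the continuum only if
\begin{align}
\frac{T}{T_{\rm F}}<\frac{2\delta}{\pi\sqrt{X_c}}<1.81\,\frac{c_0-\vF}{\vF},
\label{Tmax}
\end{align}
whatever the wavenumber.

Equation~(\ref{Xcb}) also shows that $x_c\to\infty$ as $b\to\infty$, so that $X_c(b)/b\to\infty$.
At a fixed temperature, $X/b$ is fixed.
The mode then exists only in a bounded range of wavenumbers.
Collisions remove it at small $q$, and Landau damping removes it at large $q$.

\section{Discussion}\label{discussion}

\subsection{Thermal Diffusion Mode}

In the low temperature limit, the thermal diffusion mode is odd in $x$.
For odd functions, $\alpha_l=[2+(-1)^l]/(2l+1)$, and the mean field drops out.
Appendix~\ref{angular} uses only $0\le\alpha_l\le3/(2l+1)$, so Eq.~(\ref{norms}) still holds.
Equation~(\ref{integral}) with $n=0$ then has no nonzero solution for $K>38^2$.
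The thermal diffusion mode thus ends at a finite wavenumber for every coupling.

\subsection{On the Relaxation Time Approximation}

A single relaxation time collapses ${\cal S}$ to a line segment.
If the loss rate $1+x^2$ in Eq.~(\ref{chi0}) is replaced by $1$, then $\Phi(\lambda)$ is replaced by $\ln\lambda$.
Equation~(\ref{digamma}) becomes $\lambda_*^2=-iX$, which has a root for every $X>0$, with a constant damping rate.
The threshold at finite $X$ and the change of the damping rate from the median to the mean are therefore effects of the energy dependence of the lifetime.
Adjusting a constant relaxation time does not reproduce them.

\subsection{Remarks and Future Problems}

Results (a) and (b) show that the character of the crossover changes between $F=1/8$ and $F=2$.
We have not located the change.
In particular, the case $\alpha=1$ of Ref.~\cite{WON} corresponds to $F=3/4$ and is not decided here.
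The constant $K_1$ comes from crude norm estimates, and is only an upper bound on the point where first sound ends.
The threshold (\ref{Xc}), in contrast, is asymptotically exact.

All our statements concern eigenvalues.
After a mode has entered the continuum, it may persist as a pole of an analytic continuation of the response function, and may still produce a broad peak.
We have not followed such poles.
Result (d) is a limit statement on compact sets, and does not exclude eigenvalues whose distance from ${\cal S}_b$ tends to zero.

Like Ref.~\cite{WON}, we keep the mean field to first order in $g$ and consider only the in-phase motion.
For $F>1$ this model is unstable in the spin channel.
Result (a) does not depend on $M$, however, and applies to any Fermi liquid whose only spin-symmetric Landau parameter is $F$.
At weak coupling, second order terms multiply $\delta$ by a constant factor~\cite{TK}.
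We expect Eqs.~(\ref{digamma}) and (\ref{twodigamma}) to hold with the corrected $\delta$, but have not proved this.

\section{Summary and Conclusion}\label{summary}

We analyzed the sound modes of a degenerate Fermi gas without the relaxation time approximation.
In the low temperature limit, first sound and zero sound are one eigenmode for $F>2$, confined to the half disk (\ref{semicircle}).
For $0<F\le1/8$, they are separated by the gap (\ref{gap}).
At weak coupling, zero sound leaves the continuum at the threshold (\ref{Xc}) and then obeys Eq.~(\ref{digamma}).
Equation~(\ref{twodigamma}) extends this solution to finite temperatures, and leads to the temperature bound (\ref{Tmax}).

\appendix

\section{Collision Kernel}\label{kernel}

The reductions in this appendix are standard; see Ref.~\cite{Repplinger} for the low temperature limit.
We need them as bounds valid at finite temperature.

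Let $c_i=(f_i\bar f_i)^{1/2}=\frac12\sech(\pi x_i/2)$.
Energy conservation gives $f_1f_2\bar f_3\bar f_4=c_1c_2c_3c_4$.
The terms $\nu_3$ and $\nu_4$ in Eq.~(\ref{Boltzmann}) contribute equally.
At fixed ${\bf p}_3$, the delta function confines ${\bf p}_2$ to a plane.
In physical units, it turns $\int d{\bf p}_2$ into $2\pi m^2|{\bf p}_1-{\bf p}_3|^{-1}\int d\varepsilon_2$, over the range
\begin{align}
|p_2-p_4|\le|{\bf p}_1-{\bf p}_3|\le p_2+p_4 .
\label{range}
\end{align}
In the term $\nu_2$, it confines ${\bf p}_3$ to a sphere.
It turns $\int d{\bf p}_3$ into $2\pi m^2|{\bf p}_1+{\bf p}_2|^{-1}\int d\varepsilon_3$, again over a restricted range.

Collecting the prefactors into $1/\tau_0$, we find $V=2V_1-V_2$.
With respect to $dx'\,d\Omega'/4\pi$, the kernels are
\begin{align}
V_1=\frac{2\sqrt{pp'}}{|{\bf p}-{\bf p}'|}\int dx_2\,c_2c_4,\qquad
V_2=\frac{2\sqrt{pp'}}{|{\bf p}+{\bf p}'|}\int dx_3\,c_3c_4 .
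\end{align}
Extending the integrals to the real line gives
\begin{align}
0\le V_1\le\frac{\sqrt{pp'}\,k(x-x')}{|{\bf p}-{\bf p}'|},\qquad
0\le V_2\le\frac{\sqrt{pp'}\,k(x+x')}{|{\bf p}+{\bf p}'|},\qquad
k(x)=\frac{x}{\sinh(\pi x/2)} .
\label{Vbound}
\end{align}
As $\eta\to0$, the restrictions recede to infinity, and the upper bounds become equalities.
The Fourier transform of $k$ is $2\sech^2y$.
On the unit sphere, the operator $N$ with the kernel $1/|{\bf p}-{\bf p}'|$ has the eigenvalues $1/(2l+1)$.
This gives $V$ in Eqs.~(\ref{M}) and (\ref{A}).

The loss rate is $\gamma=(V_1e_0)/e_0$.
Its angular integral is $1/(2p_1p_3)$ times the length of the intersection of $[|p_1-p_3|,p_1+p_3]$ with the range (\ref{range}).
By energy conservation, the two intervals have equal products of endpoints.
They are therefore nested, and the length is $2p_{\min}$, where $p_{\min}=\min_ip_i$.
Thus
\begin{align}
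\gamma(x_1)=2\int dx_2\,dx_3\,\frac{p_{\min}}{p_1}\left(f_2\bar f_3\bar f_4+\bar f_2f_3f_4\right),
\label{gamma}
\end{align}
where all kinetic energies are positive.
For $\eta=0$, we have $\gamma=1+x^2$, because $2\sech^3y=(1-\partial_y^2)\sech y$.
Since $p_{\min}\le p_1$, it follows that $\gamma\le1+x^2$ in general.
Dominated convergence shows that $\gamma\to1+x^2$ as $\eta\to0$, uniformly for bounded $x$.

We also need a lower bound.
For $x_1<0$, keep the region $x_3,x_4<0<x_2$, whose area is $x_1^2/2$.
There $p_{\min}=p_1$ and $\bar f_2f_3f_4\ge1/8$.
For $x_1>0$, keep the region $x_3,x_4>0$, $-L<x_2<0$, with $L=\min\{x_1/2,1/(4\eta)\}$.
Its area is at least $Lx_1/2$.
There $p_{\min}^2\ge1/2$ and $f_2\bar f_3\bar f_4\ge1/8$.
Moreover, $x_1/p_1\ge\min\{x_1,1/\eta\}/\sqrt3$.
In both cases,
\begin{align}
\gamma(x)\ge c\,\min\{x^2,\eta^{-2}\},
\label{gammalow}
\end{align}
with an absolute constant $c>0$.

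\section{Angular Inequality}\label{angular}

Let $\phi$ be the relative azimuth of ${\bf p}$ and ${\bf p}'$. Then
\begin{align}
|{\bf p}-{\bf p}'|^2=d_-^2\cos^2\frac\phi2+d_+^2\sin^2\frac\phi2,\qquad
d_\pm^2=p^2+p'^2-2pp'\cos(\theta\pm\theta').
\end{align}
Since $d_\pm^2\ge4pp'\sin^2[(\theta\pm\theta')/2]$, we have $d_+d_-\ge2pp'|u-u'|$.
The azimuthal average of $|{\bf p}-{\bf p}'|^{-2}$ is $1/(d_+d_-)$.
By the Schwarz inequality,
\begin{align}
\int_0^{2\pi}\frac{d\phi}{2\pi}\frac{\sqrt{pp'}}{|{\bf p}-{\bf p}'|}\le\frac{1}{\sqrt{2|u-u'|}} .
\label{azimuth}
\end{align}

For real $u_1$ and $u_2$, let $G$ be the operator with the kernel
$|u-u_1|^{-1/4}(2|u-u'|)^{-1/2}|u'-u_2|^{-1/4}$ and the measure $du'/2$.
It obeys an inequality of the Stein--Weiss type~\cite{SW}:
\begin{align}
\|G\|\le\frac{I}{2\sqrt2}<\frac{19}{3},\qquad
I=\int_{-\infty}^\infty\frac{dt}{|t|^{3/4}|1-t|^{1/2}}
=2{\rm B}\left(\tfrac14,\tfrac12\right)+{\rm B}\left(\tfrac14,\tfrac14\right)=17.904\ldots,
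\label{G}
\end{align}
where ${\rm B}$ is the beta function.
For $u_1=u_2$, this is Schur's test with the function $|u-u_1|^{-1/2}$, after the $u'$ integral is extended to the real line.
The kernel $|u-u'|^{-1/2}$ is positive definite, so the case $u_1\ne u_2$ follows by the Schwarz inequality.

In the low temperature limit, $0\le A\le3N$.
Equations~(\ref{azimuth}) and (\ref{G}), with $u_1=u_2=\re s$, then give
$\|W\|\le6K^{-1/2}\|G\|\le38K^{-1/2}$.

\section{Lindhard and Digamma Functions}\label{special}

Let $\re z\ge0$ and $z\notin[0,1]$.
Then $\xi=(z+1)/(z-1)$ lies in the region $|\xi|\ge1$, cut along the negative axis.
With $h=(\ln\xi)/(\xi-1)$, we have
\begin{align}
\ell=\frac12\ln\xi-1+h,\qquad
r=\frac12\ln\frac{z+1}{2}+h,\qquad
r'(z)=\frac12\ln\xi-\frac{1}{2(z+1)} .
\label{rprime}
\end{align}
We apply the maximum principle to $\re h$ and to $(\ln\xi)^2/(\xi-1)$, both of which vanish at infinity.
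On the circle $\xi=e^{i\phi}$,
\begin{align}
\re h=\frac\phi2\cot\frac\phi2\le1,\qquad
\frac{|\ln\xi|^2}{|\xi-1|}=\frac{\phi^2}{2\sin(|\phi|/2)}\le\frac{\pi^2}{2}.
\end{align}
On the cut $\xi=-t$, with $t\ge1$, we have $\re h\le0$ and $(\ln^2t+\pi^2)/(t+1)\le\pi^2/2$, because $\ln^2t\le t-1$.
Hence $\re h\le1$ everywhere, and $|h|\le(\pi/2)|z-1|^{1/2}$ since $|\xi-1|=2/|z-1|$.

On the segment $z_t=1+t(z-1)$, we have $|z_t+1|\ge\max\{1,t|z-1|\}\ge(t|z-1|)^{1/2}$.
Integrating $1/(z_t+1)$ gives $\frac12|\ln[(z+1)/2]|\le|z-1|^{1/2}$.
Together with $|\xi|\le1+2/|z-1|$, these bounds prove Eq.~(\ref{ell}).

Next, $\langle e^{ixy}\rangle=y/\sinh y$ gives
\begin{align}
\Phi'(\lambda)=\left\langle\frac{1}{\lambda+ix}\right\rangle
=\int_0^\infty dy\,\frac{y\,e^{-\lambda y}}{\sinh y}
=\frac12\psi'\left(\frac{1+\lambda}{2}\right).
\label{Phiprime}
\end{align}
The integration constant in Eq.~(\ref{Phi}) is fixed by $\Phi-\ln\lambda\to0$ at infinity.
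For $v=(1+\lambda)/2$,
\begin{align}
\ln(1+\lambda)-\Phi(\lambda)=\ln v-\psi(v)=\int_0^\infty dt\left(\frac{1}{1-e^{-t}}-\frac1t\right)e^{-vt}.
\end{align}
The bracket is positive, so the modulus is largest at $\lambda=0$.
There it equals Euler's constant plus $\ln2$, which is less than $1.271$.

The series $\im\psi(v)=\sum_{j\ge0}\im v/|v+j|^2$ shows that $\im\Phi$ has the sign of $\im\lambda$, and that its modulus decreases with $\re\lambda$.
The corresponding series for the real part shows that $\re\Phi(it)$ increases with $|t|$.
The definition of $\Phi$ gives $|\im\Phi|<\pi/2$ and $\im\Phi(it)=(\pi/2)\tanh(\pi t/2)$.
From this and Eq.~(\ref{Phiprime}), $\re\Phi'>0$ on the closed right half plane.
Since $\lambda\Phi'\to1$ at infinity, $|1/\Phi'|\le C|1+\lambda|$ there.

Finally, let $\Psi(\sigma)=\Phi(\sigma)+\Phi(\sigma+b)$, with $b\ge0$.
The difference quotient of $\Psi$ between two points of the closed right half plane is an average of $\Psi'$, and so has a positive real part.
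Hence $\Psi$ is one-to-one.
It tends to infinity with $\sigma$, so the image of the open half plane is bounded by the curve $\Psi(it)$.
Along this curve, $\im\Psi$ increases from $-\pi$ to $\pi$ with a nonzero derivative.
The image is therefore the part of the strip $|\im\Psi|<\pi$ to the right of the curve.
It contains $\ln X-i\pi/2$ exactly when $X$ exceeds the value $X_c(b)$ of Eq.~(\ref{Xcb}).

\section{Estimates at Finite Temperature}\label{finiteT}

We prove the convergence used in Sec.~\ref{resultsT}.
Constants may now depend on $X$, $b$, and the compact set $Z$, which we enlarge slightly.
Note that $K\to\infty$ and $\eta=b/K\to0$.
Equation~(\ref{eigen}) reads $(D-iV)\varphi=KF\,pu\,e_0(e_0,\varphi)$, where
\begin{align}
D(x,u)=K(s-pu)+i\gamma=\zeta-K(p-1)+Kp(1-u)+i\gamma(x).
\end{align}

By Eq.~(\ref{gammalow}), $\im D\ge1$ outside a fixed interval of $x$.
Inside that interval, $K(p-1)\to bx$ and $\gamma\to1+x^2$ uniformly.
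There $|D|$ is eventually at least half the distance from $Z$ to ${\cal S}_b$.
Thus $|D|\ge c>0$ everywhere.

We also have $|D|\ge K|\re s-pu|$.
This is at least $K|u-u_x|/4$, where $u_x=\re s/p$ for $p\ge1/2$ and $u_x=0$ otherwise.
The geometric mean of the two lower bounds gives $|D|^{-1}\le C(K|u-u_x|)^{-1/2}$.

Let $\tilde W=|D|^{-1/2}V|D|^{-1/2}$.
By Eqs.~(\ref{Vbound}), (\ref{azimuth}), and (\ref{G}), its angular part at fixed $x$ and $x'$ has a norm of at most $CK^{-1/2}[k(x-x')+k(x+x')]$.
Since $k$ is integrable, $\|\tilde W\|\le CK^{-1/2}$.
The factor $U=D/|D|$ is unitary, so the inverse
\begin{align}
(D-iV)^{-1}=|D|^{-1/2}(U-i\tilde W)^{-1}|D|^{-1/2}
\end{align}
exists for large $K$.
The eigenvalues in $Z$ are then exactly the zeros of the analytic function $1/F-\chi$, where $\chi=K(e_0,(D-iV)^{-1}pu\,e_0)$.

The two lower bounds on $|D|$ also give $\int du\,|D|^{-1}\le C\ln(2+Kp)/(Kp)$.
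The squared norms of $|D|^{-1/2}e_0$ and $|D|^{-1/2}pe_0$ are therefore $O(K^{-1}\ln K)$.
Dropping $V$ thus changes $\chi$ by $O(K^{-1/2}\ln K)$, and
\begin{align}
\chi=\int dx\,pw\;\ell\left(1+\frac{D(x,1)}{Kp}\right)+O(K^{-1/2}\ln K).
\end{align}

Since $|p-1|\le2\eta|x|$ and $\gamma\le1+x^2$, we have $\int dx\,pw=1+O(\eta)$ and $c\le|D(x,1)|\le C(1+x^2)$.
We insert Eq.~(\ref{ell}), whose remainder contributes $O(K^{-1/2})$.
The limit of $D(x,1)$ avoids the negative real axis, because $\zeta\notin{\cal S}_b$.
Dominated convergence gives
\begin{align}
\chi=\frac12\ln(2K)-1-\frac12\left\langle\ln\left[\zeta-bx+i(1+x^2)\right]\right\rangle+o(1),
\end{align}
uniformly on $Z$.
On the other hand, $1/F=\frac12\ln(2/\delta)-1+o(1)$.
Hence $2(1/F-\chi)$ converges uniformly to the function (\ref{limit}).

\begin{thebibliography}{99}

\bibitem{Landau} L. D. Landau, Sov. Phys. JETP {\bf 5}, 101 (1957).

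\bibitem{KA} I. M. Khalatnikov and A. A. Abrikosov, Sov. Phys. JETP {\bf 6}, 84 (1958).

\bibitem{Abel} W. R. Abel, A. C. Anderson, and J. C. Wheatley, Phys. Rev. Lett. {\bf 17}, 74 (1966).

\bibitem{BS68} G. A. Brooker and J. Sykes, Phys. Rev. Lett. {\bf 21}, 279 (1968).

\bibitem{JSW} H. H{\o}jgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A {\bf 27}, 532 (1968).

\bibitem{BS70} G. A. Brooker and J. Sykes, Ann. Phys. (N.Y.) {\bf 61}, 387 (1970).

\bibitem{BP} K. Bedell and C. J. Pethick, J. Low Temp. Phys. {\bf 49}, 213 (1982).

\bibitem{WON} S. Watabe, A. Osawa, and T. Nikuni, {\it Zero and First Sound in Normal Fermi Systems}, J. Low Temp. Phys. {\bf 158}, 773 (2010); arXiv:0910.3283.

\bibitem{WN} S. Watabe and T. Nikuni, {\it Dynamic Structure Factor of Normal Fermi Gas from Collisionless to Hydrodynamic Regime}, arXiv:1006.5540.

\bibitem{Huang} S. Huang {\it et al.}, {\it Emergence of Sound in a Tunable Fermi Fluid}, arXiv:2407.13769.

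\bibitem{Repplinger} T. Repplinger, S. Huang, Y. Ji, N. Navon, and H. Kurkjian, {\it Dispersion of first sound in a weakly interacting ultracold Fermi liquid}, arXiv:2409.10099.

\bibitem{Kurkjian} H. Kurkjian, {\it The crossover from classical to quantum transport in a weakly-interacting Fermi gas}, arXiv:2512.17379.

\bibitem{TK} P.-L. Taillat and H. Kurkjian, {\it A low-energy effective Hamiltonian for Landau quasiparticles: II. Application to the contact Fermi gas}, arXiv:2607.07041.

\bibitem{BK} D. Belitz and T. R. Kirkpatrick, {\it Soft modes in Fermi liquids at arbitrary temperatures}, arXiv:2112.14246.

\bibitem{Romatschke} P. Romatschke, Eur. Phys. J. C {\bf 76}, 352 (2016).

\bibitem{KK} F. Kogelbauer and I. Karlin, {\it Exact Hydrodynamic Manifolds for the Linear Boltzmann BGK Equation I: Spectral Theory}, arXiv:2301.03069.

\bibitem{AAD} A. A. Abramov, A. Aslanyan, and E. B. Davies, J. Phys. A {\bf 34}, 57 (2001).

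\bibitem{SW} E. M. Stein and G. Weiss, J. Math. Mech. {\bf 7}, 503 (1958).

\end{thebibliography}

\end{document}
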